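\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\mc}{\mathscr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\L}[1]{\mc{L}_{\mathrm{#1}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{comp}[thm]{Computation}

\title{The K3 surfaces of $10_3$ configurations, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20, 14J28, 14G05; Secondary 14J27}

\begin{document}

\begin{abstract}
We give computer-free proofs of Sink's theorems on the realization spaces of $10_3$ configurations: rational realizations are dense in real ones, and four of the spaces are open subsets of K3 surfaces of Picard number 20 that are fine moduli spaces. One formula gives Weierstrass equations for all four surfaces, and one combinatorial property of the configurations controls their degenerations. We also prove density in the analytic topology for the one configuration for which Sink left it open.
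\end{abstract}

\maketitle

\section{Introduction}

A \emph{$10_3$ configuration} $\mc L$ consists of ten \emph{points} and ten triples of points, called \emph{lines}, such that each point belongs to three lines and no two lines share two points. Two points of a common line are \emph{joined}. A \emph{weak realization} of $\mc L$ assigns to each point $i$ a point $p_i\in\PP^2$ so that the determinants of the ten triples vanish. It is a \emph{realization} if no other triple is collinear. The \emph{realization space} $\mc R(\mc L)$ parameterizes realizations up to $\PGL(3)$.

There are ten $10_3$ configurations \cite{kantor}, and all except $\L{IV}$ can be realized over $\CC$ \cite{schroeter}. Table~\ref{tab:conf} lists them with their usual numbers \cite[\S2.2]{grunbaum}. Sturmfels \cite{sturmfels} asked whether the real realizations of $\L{V}$ can be approximated by rational ones. Sink \cite{sink} answered this by proving the following theorem, except that for $\L{X}$ he obtained only Zariski density.

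\begin{table}[ht]
\centering
\begin{tabular}{|c|l||c|l|}
\hline
I & 890 248 358 269 379 460 570 & VI & 890 248 378 269 579 350 460\\
II & 890 248 378 269 359 460 570 & VII & 246 289 480 690 578 359 370\\
III & 890 248 368 279 359 460 570 & VIII & 246 389 580 790 278 569 340\\
IV & 890 248 368 259 379 460 570 & IX & 346 289 480 690 578 359 270\\
V & 890 248 378 259 469 360 570 & X & 246 389 280 790 578 569 340\\
\hline
\end{tabular}
\medskip
\caption{The lines other than $123$, $145$, $167$. The labeling of $\L{V}$ in \cite{sink} is obtained by replacing $1,2,\dots,9,0$ with $8,6,7,0,4,3,1,9,5,2$.}
\label{tab:conf}
\end{table}

\begin{thm}\label{thm:dense}
For every $10_3$ configuration $\mc L$, the set $\mc R(\mc L)(\QQ)$ is dense in $\mc R(\mc L)(\RR)$ in the analytic topology, and hence in the Zariski topology.
\end{thm}

Sink's second theorem describes the four realization spaces that are not rational. As in his paper, GIT stability refers to equal weights on the ten points.

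\begin{thm}\label{thm:k3}
Let $\mc L$ be $\L{V}$, $\L{VIII}$, $\L{IX}$, or $\L{X}$, and accordingly let $d=-7$, $-8$, $-7$, or $-11$.
\begin{enumerate}[label=(\roman*)]
\item There is an elliptic K3 surface $S$ with Picard number $20$ and discriminant $d$ that contains $\mc R(\mc L)$ as a Zariski-open subset.
\item The GIT-stable weak realizations of $\mc L$ have $S$ as a fine moduli space.
\end{enumerate}
\end{thm}

The proofs in \cite{sink} use Magma to find and resolve the singularities of surfaces in $\PP^1\times\PP^2$ and to compute in their Mordell--Weil groups. Analytic density is deduced with the help of Mazur's torsion theorem. Smoothness and irreducibility of the moduli space are checked chart by chart in Macaulay2, at a cost of several hours for each configuration. The later classification of ten-point realization spaces \cite{isham} relies on \cite{sink} for these cases. (It also mentions notes of Elkies on these spaces, which we have not seen.)

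We prove both theorems without a computer and without Mazur's theorem. In Section~\ref{sec:ell}, we write each of the four surfaces as a fiber product of two double covers; for $\L{V}$ it is simply
\[
t(1-t)\,u(1-u)\,v(1-v)=1.
\]
This gives the Weierstrass equations at once. Density follows by specializing sections at transcendental values of $t$, where no new torsion can appear. Our fibration for $\L{X}$ differs from Sink's, and its sections reach every real component of every smooth fiber. In Section~\ref{sec:k3}, we read off the Picard numbers and discriminants. In Section~\ref{sec:mod}, a counting argument in the incidence graph replaces the Macaulay2 computation for all four configurations together. Its only special input is that they contain no complete quadrilateral. Four short coordinate calculations are given in Appendix~\ref{sec:comp}.

No result of \cite{sink} is assumed, but we keep three of its ideas: moving sections through the real components of the fibers, bounding the index of a sublattice by its determinant, and identifying the GIT quotient through its canonical bundle. The stresses of Section~\ref{sec:mod} are those of projective rigidity theory \cite{berman}. Discarding points that lie on at most two lines, as in Lemma~\ref{lem:quotient}, is a device used in \cite{glynn,isham}.

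Varieties are over $\CC$ unless another field is indicated. All constructions in Section~\ref{sec:ell} are defined over $\QQ$.

\section{Elliptic fibrations and rational realizations}\label{sec:ell}

Call a weak realization \emph{simple} if its ten points are distinct and so are its ten lines. In a simple weak realization, a point $i\notin\ell$ that is joined to a point of $\ell$ does not lie on the image of $\ell$, since otherwise two lines would coincide. Let $\mc R^\circ(\mc L)$ be the space of simple weak realizations modulo $\PGL(3)$, where for $\L{I},\dots,\L{VI}$ we also require $p_1$ to lie off the line $890$. It contains $\mc R(\mc L)$ as an open subset. Each elimination below solves a linear equation with an invertible coefficient, so our descriptions of $\mc R^\circ(\mc L)$ hold scheme-theoretically.

We begin with $\L{I},\dots,\L{VI}$. Put $p_1$ at the origin and $890$ at infinity. There are unique vectors $e_1,e_2,e_3$ along $123$, $145$, $167$ with $e_1+e_2+e_3=0$ and $e_1=p_2$, and we take $e_1,e_2$ as a basis. The direction $p_8$ is the kernel of a linear form. Its values on the $e_i$ are nonzero and give a point $\alpha=[\alpha_1:\alpha_2:\alpha_3]$ of the projective line $\alpha_1+\alpha_2+\alpha_3=0$. Define $\beta$ and $\gamma$ from $p_9$ and $p_0$ in the same way.

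For $2\le j\le 7$, write $p_j$ as $r_j\neq0$ times the appropriate $e_i$. Each of the six remaining lines prescribes a ratio of two $r_j$. For example, $248$ says that $r_2\alpha_1=r_4\alpha_2$. These lines link $2,\dots,7$ into two triangles or one hexagon, and the only condition is that the ratios multiply to $1$ around each cycle:
\begin{equation}\label{eq:cycles}
\begin{array}{ll}
\L{I}: & \alpha_1\beta_3\gamma_2=\alpha_2\beta_1\gamma_3\quad\text{(twice)},\\
\L{II}: & \alpha_1\beta_3\gamma_2=\alpha_2\beta_1\gamma_3,\quad \alpha_3\beta_1\gamma_2=\alpha_1\beta_2\gamma_3,\\
\L{III}: & \alpha_3\beta_3\gamma_2^2=\alpha_2\beta_2\gamma_3^2,\\
\L{IV}: & \alpha_3\beta_2=\alpha_2\beta_3,\\
\L{V}: & \alpha_2\alpha_3\,\beta_1\beta_3\,\gamma_1\gamma_2=\alpha_1^2\beta_2^2\gamma_3^2,\\
\L{VI}: & \alpha_1\beta_3\gamma_2=\alpha_2\beta_1\gamma_3=\alpha_3\beta_2\gamma_1.
\end{array}
\end{equation}
When there are two cycles, $r_3$ is an additional free parameter.

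\begin{prp}\label{prp:rational}
Theorem~\ref{thm:dense} holds for $\L{I}$, $\L{II}$, $\L{III}$, $\L{IV}$, $\L{VI}$, and $\L{VII}$.
\end{prp}

\begin{proof}
For $\L{IV}$ we get $p_8=p_9$, so there are no realizations. For $\L{I}$ and $\L{III}$, the equation determines $\alpha$ from $\beta$ and $\gamma$. For $\L{II}$ and $\L{VI}$, the equations determine $\gamma$, and eliminating it leaves
\[
\alpha_1^2\beta_2\beta_3=\alpha_2\alpha_3\beta_1^2
\quad\text{and}\quad
\alpha_1\alpha_2\beta_1\beta_3+\alpha_2\alpha_3\beta_1\beta_2+\alpha_1\alpha_3\beta_2\beta_3=0,
\]
respectively. Each of these curves of bidegree $(2,2)$ contains the excluded diagonal $\beta=\alpha$. The residual component is $\beta=[\alpha_1:\alpha_3:\alpha_2]$ in the first case and $\beta=[\alpha_3:\alpha_1:\alpha_2]$ in the second. Computation~\ref{comp:VII} treats $\L{VII}$. In every case the realizations are parameterized, over $\QQ$, by an open subset of a product of projective lines, and density follows.
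\end{proof}

From now on, $\mc L$ is one of $\L{V}$, $\L{VIII}$, $\L{IX}$, $\L{X}$. We abbreviate $T=t(1-t)$.

\begin{lem}\label{lem:equations}
$\mc R^\circ(\mc L)$ is an open subscheme of $\{F(t,m,u)=G(t,m,v)=0\}\subset\mathbb A^4$, with $F$ and $G$ as in Table~\ref{tab:eq}. The partial derivatives $F_m$ and $G_m$ vanish nowhere on it. Moreover $t\neq0$ there, and $t\ne1$ unless $\mc L=\L{X}$.
\end{lem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
 & $F$ and $G$ & $q_1$ and $q_2$\\
\hline\hline
V & $u(1-u)-m$ & $1-4m$\\
 & $Tmv(1-v)-1$ & $T^2m^2-4Tm$\\
\hline
VIII & $u(u-1)-m(u-t)$ & $(m+1)^2-4tm$\\
 & $(t-2)v^2+v-m(t-v)$ & $(m+1)^2+4t(t-2)m$\\
\hline
IX & $(u-t)(u-1)-mu$ & $(m+t+1)^2-4t$\\
 & $(v-t)(v-1)-(1-t)mv$ & $((1-t)m+t+1)^2-4t$\\
\hline
X & $u(u-m)-t(u-1)^2$ & $m^2-4tm+4t$\\
 & $v(v-m)-t(v-1)(v-m-1)$ & $(1-t)^2m^2+4t$\\
\hline
\end{tabular}
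\medskip
\caption{The equations $F$, $G$ and their discriminants $q_1$, $q_2$ with respect to $u$, $v$.}
\label{tab:eq}
\end{table}

\begin{proof}
For $\L{V}$, put $t=-\alpha_2/\alpha_1$, $u=-\beta_3/\beta_2$, $v=-\gamma_1/\gamma_3$. Then \eqref{eq:cycles} becomes $t(1-t)u(1-u)v(1-v)=1$, and we set $m=u(1-u)$. The other cases are Computations~\ref{comp:VIII}--\ref{comp:X}.
\end{proof}

Completing squares identifies the generic fiber of $t$ with an open subset of the curve
\[
C:\quad U^2=q_1(m),\quad V^2=q_2(m)
\]
over $\QQ(t)$, which we regard as an intersection of two quadrics in $\PP^3$. Recall that two quadrics with Gram matrices $M_1,M_2$ meet in a smooth curve of genus one when the binary quartic $\det(\lambda M_1+\mu M_2)$ has distinct roots, and that this curve has the same Jacobian as $y^2=\det(\lambda M_1+\mu M_2)$; see \cite{an}. Write $q_i=A_im^2+B_im+C_i$ and
\[
\Delta_i=B_i^2-4A_iC_i,\qquad \Delta_{12}=B_1B_2-2A_1C_2-2A_2C_1.
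\]
Our quartic is $-\frac14\lambda\mu(\Delta_1\lambda^2+2\Delta_{12}\lambda\mu+\Delta_2\mu^2)$. With $x=-\Delta_1\lambda/\mu$, the Jacobian becomes $y^2=x(x^2-2\Delta_{12}x+\Delta_1\Delta_2)$. Rescaling $x$ by $4$ for $\L{V}$ and $\L{IX}$, and by $16$ otherwise, we obtain
\begin{equation}\label{eq:E}
E:\quad y^2=x(x^2+ax+b)
\end{equation}
with $a$ and $b$ as in Table~\ref{tab:E}. Since $b(a^2-4b)\ne0$, the curve $C$ is smooth. Since $A_1$ and $A_2$ are squares, it has a rational point over $m=\infty$. Therefore $C\cong E$ over $\QQ(t)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
 & V and IX & VIII & X\\
\hline\hline
$a$ & $T(T-8)$ & $t(t-1)(2t-3)$ & $t(t^2-2t+2)$\\
$b$ & $16T^2$ & $t^2(t-1)^3(t-2)$ & $t^2(1-t)^3$\\
$a^2-4b$ & $T^3(T-16)$ & $t^2(t-1)^2$ & $t^3(t^3-4t+4)$\\
$s$ & $(4t,\,4t^2(1+t))$ & $(-T,\,T^2)$ & $(-t,\,tT)$\\
\hline
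\end{tabular}
\medskip
\caption{The curve $E$ and a point $s\in E(\QQ(t))$.}
\label{tab:E}
\end{table}

\begin{lem}\label{lem:interior}
$\mc R^\circ(\mc L)$ is a smooth irreducible surface, birational over $\QQ$ to the surface \eqref{eq:E}.
\end{lem}

\begin{proof}
Suppose that $dF$ and $dG$ are dependent at some point. Both are nonzero, so $F_u=G_v=0$ there. The identity $q_1=F_u^2-2F_{uu}F$ shows that $q_1=0$ and that $dq_1$ is a multiple of $dF$. The same holds for $q_2$ and $G$. Thus the curves $q_1=0$ and $q_2=0$ in the $(t,m)$-plane meet non-transversally, and $t$ is a multiple root of the resultant $\frac14(\Delta_{12}^2-\Delta_1\Delta_2)$. This is a constant multiple of $a^2-4b$, whose multiple roots are excluded by Lemma~\ref{lem:equations}. Hence $\mc R^\circ(\mc L)$ is smooth of pure dimension $2$.

Solving $F$ and $G$ for $m$ embeds each fiber of $t$ in a curve $f(u)=g(v)$ with $f$ nonconstant. So every component dominates the $t$-line, and the remaining claims follow from the description of the generic fiber.
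\end{proof}

\begin{lem}\label{lem:dense}
Let $E$ be an elliptic curve \eqref{eq:E} with $a,b\in\QQ[t]$ and $E(\QQ(t))$ infinite. Suppose that, for every transcendental $\tau\in\RR$, the specialization of $E(\QQ(t))$ at $t=\tau$ meets each component of $E_\tau(\RR)$. Let $Z\subset\mathbb A^3$ be the part of the surface \eqref{eq:E} where $b(a^2-4b)\neq0$. Then $Z(\QQ)$ is analytically dense in $Z(\RR)$.
\end{lem}

\begin{proof}
The substitution $t\mapsto\tau$ embeds $\QQ(t)$ in $\RR$, so specialization is injective. Its image is an infinite subgroup meeting each component of the compact one-dimensional Lie group $E_\tau(\RR)$, and is therefore dense. Each nonzero point $\sigma(\tau)$ of the image is a limit of the rational points $\sigma(t)$ with $t\in\QQ$ tending to $\tau$. Hence the closure of $Z(\QQ)$ contains the real fibers over all transcendental numbers. Their union is dense because $t:Z(\RR)\to\RR$ is a submersion.
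\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Removing a proper subvariety from a smooth irreducible variety removes a nowhere dense part of its real locus. By Proposition~\ref{prp:rational} and Lemma~\ref{lem:interior}, it therefore suffices to check the hypotheses of Lemma~\ref{lem:dense} for the three curves in Table~\ref{tab:E}.

At $t=3$, the duplication formula $x(2s)=(x^2-b)^2/4y^2$ gives $9/4$, $1/4$, and $81/16$. Rational torsion points have integer coordinates by the Nagell--Lutz theorem \cite[Chapter~2]{silvermantate}, so $s$ has infinite order.

If $E_\tau(\RR)$ is disconnected, the cubic $x(x^2+ax+b)$ has three real roots, and the identity component lies to the right of the largest one. We need a section whose $x$-coordinate is smaller than some root.
\begin{itemize}
\item For $\L{V}$ and $\L{IX}$, the inequalities $T^3(T-16)>0$ and $T\le1/4$ force $T<0$. Take $(4T,4T^2)$.
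\item For $\L{VIII}$, all three roots lie in $\QQ[t]$. Take the $2$-torsion section given by the smallest.
\item For $\L{X}$, take $s$ if $\tau>0$. If $\tau<0$, then $a<0<b$, so the nonzero roots are positive. Take $(0,0)$. \qedhere
\end{itemize}
\end{proof}

\section{The K3 surfaces}\label{sec:k3}

Let $S\to\PP^1$ be the relatively minimal elliptic surface with generic fiber $E$. We recall what the general theory \cite[\S\S4--6, 11]{schuttshioda} says about equations of the form \eqref{eq:E}.

Let $w$ be a local parameter on $\PP^1$. At $t=\infty$, we take $w=1/t$ and replace $a,b,x$ by $w^4a,w^8b,w^4x$. Let $n$ be the order of vanishing of $b^2(a^2-4b)$. The fiber has type $\mathrm I_n$ if $a$ is a unit, and type $\mathrm I_{n-6}^*$ if $\operatorname{ord}a=1$ and $\operatorname{ord}b\ge2$. In either case its Euler number is $n$.

A section whose $x$-coordinate is a polynomial of degree at most $4$ misses the zero section. On a K3 surface, its height is $4$ minus a sum of corrections from the reducible fibers. In our examples $b$ vanishes at each such fiber, and the corrections are as follows.
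\begin{itemize}
\item If $x$ is a unit, the correction is $0$.
\item At a fiber $\mathrm I_n$ where $0<k=\operatorname{ord}x<n/2$, it is $k(n-k)/n$.
\item At a fiber $\mathrm I_j^*$ where $x$ vanishes, it is $1$ or $1+j/4$, according as $x/w$ reduces to a simple or a double root of $\xi(\xi^2+(a/w)\xi+b/w^2)$ modulo $w$.
\end{itemize}

For $\L{X}$ we need two more sections. There
\[
x(x^2+ax+b)-(tT)^2=(x+t)(x+T)(x-tT),
\]
so $s'=(-T,tT)$ and $s''=(tT,tT)$ lie on $E$, and $s+s'+s''=0$. Applying the rules above to Table~\ref{tab:E} gives Table~\ref{tab:fib}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $t$ & Fiber & Reduced cubic & Corrections\\
\hline\hline
V and IX & $0$ & $\mathrm I_1^*$ & $\xi(\xi-4)^2$ & $5/4$\\
 & $1$ & $\mathrm I_1^*$ & $\xi(\xi+4)^2$ & $0$\\
 & $\infty$ & $\mathrm I_8$ & & $15/8$\\
\hline
VIII & $0$ & $\mathrm I_0^*$ & $\xi(\xi+1)(\xi+2)$ & $1$\\
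 & $1$ & $\mathrm I_2^*$ & $\xi^2(\xi-1)$ & $1$\\
 & $2$ & $\mathrm I_2$ & & $0$\\
 & $\infty$ & $\mathrm I_2^*$ & $\xi(\xi+1)^2$ & $1$\\
\hline
X & $0$ & $\mathrm I_1^*$ & $\xi(\xi+1)^2$ & $5/4,\ 5/4,\ 1$\\
 & $1$ & $\mathrm I_6$ & & $0,\ 5/6,\ 5/6$\\
 & $\infty$ & $\mathrm I_2^*$ & $\xi^2(\xi+1)$ & $3/2,\ 3/2,\ 1$\\
\hline
\end{tabular}
\medskip
\caption{The reducible fibers and the corrections for $s$ (for $s,s',s''$ in case X), with $w=t-t_0$ at a finite point $t_0$. There are also two, zero, and three fibers of type $\mathrm I_1$, respectively.}
\label{tab:fib}
\end{table}

\begin{prp}\label{prp:k3}
$S$ is a K3 surface with Picard number $20$ and discriminant $d$.
\end{prp}

\begin{proof}
The Euler numbers of the fibers add up to $24$, so $S$ is a K3 surface. We choose a group $\Lambda$ of sections in each case.

For $\L{V}$ and $\L{IX}$, it is generated by $s$, of height $7/8$, and the point $(4T,4T^2)$, whose double is $(0,0)$. For $\L{VIII}$, it is generated by $s$, of height $1$, and the full $2$-torsion. For $\L{X}$, it is generated by $s$, $s'$, and $(0,0)$. In this last case $s,s',s''$ have heights $5/4$, $5/12$, $7/6$. Hence $\langle s,s'\rangle=-1/4$, and the height matrix of $s,s'$ has determinant $11/24$.

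Let $N\subseteq\mathrm{NS}(S)$ be spanned by the fiber components and the sections in $\Lambda$. A fiber $\mathrm I_n$ contributes a root lattice of rank $n-1$ and determinant $n$, and a fiber $\mathrm I_j^*$ one of rank $j+4$ and determinant $4$. By the Shioda--Tate formula, the rank of $N$ is $2+17+1$ in the first two cases and $2+16+2$ in the third. This is $20$, the maximum for a complex K3 surface. Moreover, $|\det N|$ is the product of the determinants of the root lattices and of the height matrix, divided by $|\Lambda_{\mathrm{tors}}|^2$. We get
\[
\frac{4\cdot4\cdot8}{4^2}\cdot\frac78=7,\qquad
\frac{4\cdot4\cdot2\cdot4}{4^2}\cdot1=8,\qquad
\frac{4\cdot6\cdot4}{2^2}\cdot\frac{11}{24}=11.
\]
If $N$ were a proper sublattice, then $|\det\mathrm{NS}(S)|\le11/4$. But this is also the determinant of the transcendental lattice, and an even positive definite lattice of rank $2$ has determinant at least $3$. So $N=\mathrm{NS}(S)$. Its discriminant is negative because its signature is $(1,19)$.
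\end{proof}

\section{The moduli spaces}\label{sec:mod}

For ten equally weighted points in $\PP^2$, stability and semistability both mean that at most three points coincide and at most six are collinear \cite[Chapter~11]{dolgachev}. Let $W\subset(\PP^2)^{10}$ be the scheme of stable weak realizations of $\mc L$. Our main task is to show that $W$ is smooth and irreducible. We start with the combinatorics.

A \emph{quadrilateral} is a set of four lines of $\mc L$ involving only six points. Each of these points then lies on exactly two of the four lines. A \emph{triangle} is a set of three lines meeting pairwise in three distinct points, its \emph{vertices}. Its other three points are its \emph{midpoints}.

\begin{lem}\label{lem:patterns}
$\mc L$ contains no quadrilateral. Consequently, it contains neither of the following:
\begin{enumerate}[label=(\Alph*)]
\item a triangle whose midpoints are pairwise joined;
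\item disjoint pairs $A_1,A_2,A_3$ of joined points and three further points $o_1,o_2,o_3$ such that, whenever $\{i,j,k\}=\{1,2,3\}$, two lines through $o_k$ each meet both $A_i$ and $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
If a quadrilateral avoids $1$ and contains one of $2,\dots,7$, it contains both lines through that point that avoid $1$. Following this rule in Table~\ref{tab:conf} produces at least six lines. A quadrilateral through $1$ consists of two lines through $1$ and two intersecting lines that cover their other four points. The only pairs covering such a set of four points are $469,570$ in $\L{V}$; $346,270$ and $346,578$ in $\L{IX}$; and $246,578$ in $\L{X}$. None of these pairs intersect.

In (A), the midpoints do not form a line, as this would complete a quadrilateral. So they are the vertices of a second triangle, whose midpoints are three new points. The tenth point is not joined to the first three midpoints, so it is joined to all six other points. The one remaining line must then consist of the three new points, and it forms a quadrilateral with the second triangle.

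In (B), the tenth point lies on none of the six lines described, so it lies on three of the other four. It therefore lies on the lines joining two of the pairs, say $A_1$ and $A_2$. These form a quadrilateral with the two lines through $o_3$.
\end{proof}

Let $\Gamma$ be the incidence graph of $\mc L$. It is trivalent, with $20$ vertices and no cycle shorter than $6$. A \emph{drawing} of a bipartite graph sends the vertices on one side to points of $\PP^2$ and those on the other to lines, with adjacent vertices sent to incident objects. Drawings form a scheme, with one equation for each edge. The nonempty fibers of a drawing are its \emph{classes}. We denote a class and its image by the same capital letter, using $P$ for points and $L$ for lines. When we count the points on $L$, we count points of $\mc L$ whose images lie on $L$.

\begin{lem}\label{lem:classes}
$W$ is an open subscheme of the scheme of drawings of $\Gamma$. For a drawing in $W$, each class has at most three members, and no vertex has all its neighbors in one class. A class $L$ of three lines is a triangle, and no points other than its six lie on $L$.
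\end{lem}

\begin{proof}
Suppose that all three points of a line $\ell$ have the same image $P$. By stability, the other seven points lie away from $P$, and the lines of the plane through $P$ divide them into at least three groups of size at most three. The six lines meeting $\ell$ join six pairs within these groups. A forest on these groups has at most four edges, so three of the pairs form a cycle. The corresponding lines and $\ell$ form a quadrilateral, which is impossible.

Thus each line of $\mc L$ has two points with distinct images. They determine its image, and the remaining incidence is the vanishing of the determinant. This proves the first claim. The rest follows from stability, because three lines of $\mc L$ involve at least seven points unless they form a triangle, and four lines always do.
\end{proof}

Given a drawing, represent the image of each vertex $v$ by a vector $\hat v\in\CC^3$, using the same vector throughout a class. A \emph{stress} is a function $\omega$ on the edges such that
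\[
\sum_{w\sim v}\omega(vw)\,\hat w=0\qquad\text{for every vertex }v.
\]
Stresses are exactly the linear relations among the differentials of the equations $\hat v\cdot\hat w=0$. So if a drawing of a graph with $n$ vertices and $e$ edges has no nonzero stress, then the scheme of drawings is smooth of dimension $2n-e$ there, and conversely.

For the next three lemmas, fix a drawing in $W$ that is not simple, that is, not injective. Let $\Gamma'$ be the graph whose vertices are the classes, two classes being adjacent when they have adjacent members. We call its edges \emph{flags}. The induced drawing of $\Gamma'$ is injective, so $\Gamma'$ has no cycle shorter than $6$.

\begin{lem}\label{lem:quotient}
The drawing of $\Gamma'$ has no nonzero stress.
\end{lem}

\begin{proof}
The support of a nonzero stress is a subgraph with all degrees at least $3$, since distinct classes on the same side have nonproportional vectors. The argument below is unchanged by exchanging points and lines, so we may assume that $p_i=p_j$ for some $i\neq j$.

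We claim that the support has at most eight points. This is clear if there is another coincidence of points, so suppose not. If $i,j$ lie on a line, each is joined to four of the seven points off it. Otherwise each is joined to six of the eight other points. In both cases some point $k$ is joined to $i$ and $j$ by different lines. These lines have the same image, so the class $\{k\}$ has degree at most $2$ and is not in the support. This proves the claim.

In the support, a point on four lines would require nine points. A line with at least four points would meet at least eight other lines, each containing a different pair of the at most four remaining points. So the support is an $n_3$ configuration with $n=7$ or $8$. There is only one of each, with lines $\{i,i+1,i+3\}$ modulo $n$ \cite[\S2.1]{grunbaum}.

Normalize $(0,1,3,2,4)$ as in Appendix~\ref{sec:comp}. If $n=7$, then $p_5=(1,1)$ and $p_6=(0,1)$, and $346$ is not collinear. If $n=8$, then $p_5=(c,c)$, $p_6=(c,c-1)$, $p_7=(0,c-1)$, and the last line $457$ gives $c^2-c+1=0$. The roots are simple, so the injective drawings form a smooth scheme of dimension $8=2\cdot16-24$. They have no nonzero stress.
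\end{proof}

\begin{lem}\label{lem:count}
If $\Gamma'$ has $n$ vertices and $e$ edges, then $2n-e\le9$.
\end{lem}

\begin{proof}
A singleton class has degree $2$ or $3$. If it has degree $2$, call it a \emph{fold} of the class containing two of its neighbors. For a class $A$ with $|A|\ge2$, let $\delta(A)$ be the number of adjacent classes that are not folds of $A$. Then
\[
2(10-2n+e)=\sum_A\bigl(|A|+\deg A-4\bigr)=\sum_{|A|\ge2}\bigl(|A|+\delta(A)-4\bigr).
\]
Suppose that $A$ has $f$ folds and that $c$ vertices are adjacent to two of its members. Then $f\le c\le\binom{|A|}2$, and $3|A|-c-f$ vertices adjacent to $A$ are not its folds. This number is at least $4$ for a pair and at least $3$ for a triple. Hence $\delta(A)\ge2$ and $\delta(A)\geq1$, respectively, and every term of the last sum is nonnegative. We must show that they do not all vanish, so suppose they do.

If $A$ is a triple, then $\delta(A)=1$ forces $c=f=3$, and its three other neighbors form a triple $B$. The same holds for $B$, so $A$ and $B$ give pattern (A). Thus there are no triples. If $A$ is a pair, then $\delta(A)=2$ now forces $c=f=1$, and its four other neighbors form two pairs. The pairs therefore form cycles in $\Gamma'$. A cycle of length $r$, together with its folds, uses $3r\le20$ vertices of $\Gamma$. So $r=6$, and we have pattern (B).
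\end{proof}

\begin{lem}\label{lem:stress}
The drawing of $\Gamma$ has no nonzero stress.
\end{lem}

\begin{proof}
Let $\Sigma$ be the support of a nonzero stress. At each vertex of $\Sigma$, either two edges of $\Sigma$ lie over the same flag and have opposite weights, or three edges lie over three different flags. Call vertices of the second kind \emph{nodes}. They cut $\Sigma$ into paths between nodes, which we call \emph{arcs}, and cycles without nodes. Each of these lies over a single flag, and its weights alternate in sign.

\emph{Step 1: there is no cycle without nodes.} Such a cycle alternates between two classes $P$ and $L$, so it has length $6$. Thus $L$ is a triangle with vertex set $P$. The third line through each vertex contains two of the four points off $L$. Three distinct pairs in a set of four form a connected graph, so these three lines through $P$ have the same image. They form a triangle with midpoint set $P$, which is pattern (A).

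Adding the weights over each flag gives a stress on $\Gamma'$, which vanishes by Lemma~\ref{lem:quotient}. An arc of even length contributes zero, and joins two different nodes of one class. An arc of odd length contributes a nonzero amount. Arcs over the same flag have no end in common, so each flag carries zero, two, or three odd arcs. In particular, a class that contains a node contains at least two.

Let $H\subseteq\Gamma'$ consist of the classes containing nodes and the flags carrying odd arcs. If $P$ and $L$ are adjacent in $H$, then two nodes of $L$ each have two points away from $P$, and they share at most one. Hence
\begin{equation}\label{eq:three}
\text{at least three points lie on $L$ and away from $P$.}
\end{equation}
The dual statement holds as well.

\emph{Step 2: no class has three nodes.} An odd number of odd arcs would end in such a class, so some flag $PL$ would carry three. Then $P$ and $L$ consist of nodes, and $L$ is a triangle with midpoint set $P=\{i,j,k\}$. Only four points lie off $L$, so by \eqref{eq:three}, $P$ has at most one other neighbor $L'$ in $H$.

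Let $c$ be the number of joined pairs in $P$. Since (A) is excluded, $c\le2$. The $6-2c$ remaining edges at $P$ are odd arcs, all over the flag $PL'$, so $c=2$. Say $j$ is joined to $i$ and $k$; the two odd arcs over $PL'$ then end at $i$ and $k$. Because $i,j,k$ are nodes, the lines $ij$ and $jk$ have images different from each other and from $L$ and $L'$. Their third points and the three given by \eqref{eq:three} on $L'$ make five points off $L$, a contradiction.

\emph{Step 3: the shape of $H$.} Each vertex of $H$ now contains exactly two nodes. Their edges lie over the same three flags, each of which carries either two odd arcs or one even arc joining these nodes. At most one of these even arcs has length $2$. At most one is longer, and it has length $4$ and passes through the third member of the class. So $H$ has no isolated vertex, and at a leaf the two even arcs form a $6$-cycle. By \eqref{eq:three} and its dual, a vertex of degree $3$ would require $2+9$ points or lines.

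Counting nodes and interior vertices of even arcs, each leaf of $H$ uses six vertices of $\Gamma$, and each vertex of degree $2$ uses at least three. As $\Gamma$ has $20$ vertices, a component of $H$ is a $6$-cycle or a path with two, three, or four vertices.

\emph{Step 4: there is no $6$-cycle.} If all its odd arcs have length $1$ and all its even arcs have length $2$, we have pattern (B), on $18$ vertices. Otherwise exactly one arc is longer by $2$, and the arcs cover all $20$ vertices. The long arc has an interior vertex $k$ in one of the six classes. The following argument is self-dual, so say $k$ is a point, in the class $P$.

The edge at $k$ outside $\Sigma$ leads to a line $\ell$ that is not a node, so $\ell$ is interior to an arc. If that arc lies over a flag at $P$, then all three points of $\ell$ belong to $P$, contrary to Lemma~\ref{lem:classes}. So it is the even arc at another point $P'$ of the $6$-cycle. But then the image of $\ell$ contains $P$ and $P'$, so it is their common neighbor in $H$. This contradicts the fact that the three flags at $P'$ are different.

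\emph{Step 5: there is no path.} A leaf $P$ consists of three pairwise joined points. A leaf $L$ is a triangle whose vertices lie on its even arcs, so its neighbor in $H$ consists of midpoints. A path with two vertices thus gives pattern (A).

Consider a longer path. If it begins $P_0,L,P$, then at least $3+|P|+1$ points lie on $L$, the last coming from the third flag at $L$. So $|P|=2$, exactly six points lie on $L$, and the path continues to a leaf $L'$. If neither end is a point, the path is $L,P,L'$ with $L$ and $L'$ leaves. In both cases, six points lie on each of $L$ and $L'$, and the third flag at $P$ provides a point $o$ on neither. Hence $12-|P|+1\le10$.

So $|P|=3$, we are in the second case, and $o$ is the only point off $L\cup L'$. Each point of $P$ is a midpoint of both triangles, so it belongs to exactly one line outside these two classes. That line must consist of $o$ and two points of $P$. This divides the three points of $P$ into pairs, which is absurd.
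\end{proof}

\begin{prp}\label{prp:smooth}
$W$ is smooth and irreducible of dimension $10$.
\end{prp}

\begin{proof}
Since $W$ is defined by ten equations, all its components have dimension at least $10$. By Lemma~\ref{lem:interior}, the open subset $W^\circ$ lying over $\mc R^\circ(\mc L)$ is smooth and irreducible of dimension $10$. It suffices to show that its complement has dimension at most $9$ and consists of smooth points of $W$.

At a drawing that is not simple, $W$ is smooth by Lemma~\ref{lem:stress}. Those with a given partition into classes form a set of dimension at most $9$, by Lemmas~\ref{lem:quotient} and~\ref{lem:count}.

There remain the simple weak realizations of $\L{V}$ with $p_1$ on $890$. Normalize $(1,8,9,2,4)$ as in Appendix~\ref{sec:comp}, and let $p_0$ be the direction of slope $k$. Then
\[
p_5=(1,1),\quad p_6=(c,c-1),\quad p_3=(0,c-1-kc),\quad p_7=(c,c-1-kc),
\]
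and the last line $570$ gives the smooth curve $k(2c-1)=c-2$. This locus is therefore a smooth scheme of dimension $9$. It is locally cut out in $W$ by one equation, so the tangent spaces of $W$ along it have dimension at most $10$, and $W$ is smooth there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Since stability and semistability agree, the geometric quotient $M=W/\PGL(3)$ is projective. Realizations are stable, so $\mc R(\mc L)$ is open in $M$.

Every stable tuple contains a \emph{frame}, that is, four points with no three collinear (cf.\ \cite[Lemma 8.6]{keeltevelev}). Indeed, take a line containing as many distinct $p_i$ as possible. Since $6+3<10$, two distinct $p_i$ lie off it, and they form a frame with two suitable points on it. The locus in $W$ where four given points form a frame is the product of $\PGL(3)$ with the slice on which they are the standard frame. These slices form an open cover of $M$. So $\rho:W\to M$ is a principal bundle, and $M$ is a smooth irreducible surface by Proposition~\ref{prp:smooth}.

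A family of stable weak realizations is a $\PP^2$-bundle with ten fiberwise stable sections satisfying the ten equations. Where four of the sections form a frame, there is a unique trivialization making them standard. The slices thus represent an open cover of the moduli functor, and $M$ is a fine moduli space.

Each point of $\mc L$ lies on three lines, so the multidegrees of the ten equations add up to $(3,\dots,3)$. By adjunction, $\omega_W$ is trivial. The relative tangent bundle of $\rho$ is trivial as well, so $\rho^*\omega_M$ has a nowhere vanishing section. This section descends to $M$, because every invertible function on $\PGL(3)$ is constant. Hence $\omega_M$ is trivial, and $M$ is a minimal surface. By Lemma~\ref{lem:interior}, it is birational to the K3 surface $S$. Uniqueness of minimal models gives $M\cong S$, and Proposition~\ref{prp:k3} completes the proof.
\end{proof}

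\appendix

\section{Computations}\label{sec:comp}

Suppose that $p_i,p_j,p_k$ are distinct points of one line and $p_j,p_l,p_n$ are distinct points of another. To \emph{normalize} $(i,j,k,l,n)$ is to apply the unique projective transformation that makes $p_i$, $p_j$, $p_k$ the vertical, horizontal, and slope $1$ directions at infinity, and makes $p_l=(0,0)$ and $p_n=(1,0)$.

In each computation below, the weak realization is simple. The point $i$ is joined to a point of every line, so only its own three lines pass through $p_i$. The three points not joined to $i$ are pairwise joined, and each is joined to a point of each line through $i$. Their first coordinates are therefore finite, distinct, and different from $0$ and $1$. This accounts for the denominators that occur. Conversely, the formulas define a weak realization whenever the final equation holds and the denominators are nonzero, and simplicity is an open condition.

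\begin{comp}\label{comp:VII}
For $\L{VII}$, normalize $(1,2,3,4,6)$. Write $p_0=(z,h)$, where $h\ne0$ because $p_0$ is not on $246$, and put $g=h-z+1$. Then
\[
p_8=(kz,kh),\quad p_9=(1-k+kz,\,kh),\quad p_7=(1,g),\quad p_5=(0,\,kg-1),
\]
with $k\ne1$. The last line $578$ gives $(1-k)(kzg-1)=0$. So $k=1/(zg)$, and $\mc R^\circ(\L{VII})$ is open in the $(z,h)$-plane.
\end{comp}

\begin{comp}\label{comp:VIII}
For $\L{VIII}$, normalize $(2,1,3,7,6)$ and let $790$ have slope $1+k$. Then
\begin{gather*}
p_0=(u,\,u+ku),\quad p_9=(v,\,v+kv),\quad p_8=(0,kv),\\
p_4=(1,\,1+ku),\quad p_5=(t,\,1+ku).
\end{gather*}
With $h=(t-2)v+1$, the remaining lines $580$ and $569$ give
\[
k(u-v)(u-t)=u(t-1),\qquad k(uv-u-tv+v)=h.
\]
Solve the first equation for $k$. Since
\[
u(t-1)(uv-u-tv+v)-h(u-v)(u-t)=vh(u-t)-u(u-1)(t-v),
\]
the second becomes $u(u-1)/(u-t)=vh/(t-v)$. Call the common value $m$. Here $F_m=t-u$ and $G_m=v-t$ are nonzero.
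\end{comp}

\begin{comp}\label{comp:IX}
For $\L{IX}$, normalize $(1,3,2,4,6)$ and let $480$ have slope $1+k$. Then
\begin{gather*}
p_8=(u,\,u+ku),\quad p_0=(v,\,v+kv),\quad p_9=(t,\,t+ku),\\
p_5=(0,\,t+ku),\quad p_7=(1,\,1+kv).
\end{gather*}
The remaining lines $578$ and $690$ give
\[
ku(u-v)=t(1-u),\qquad k(uv-u-tv+v)=t-v.
\]
Solve the first equation for $k$. Since
\begin{multline*}
t(1-u)(uv-u-tv+v)-(t-v)u(u-v)\\
=(1-t)v(u-t)(u-1)-u(v-t)(v-1),
\end{multline*}
the second becomes $(v-t)(v-1)=(1-t)mv$, where $m=(u-t)(u-1)/u$. Here $F_m=-u$ and $G_m=(t-1)v$ are nonzero.
\end{comp}

\begin{comp}\label{comp:X}
For $\L{X}$, normalize $(1,2,3,4,6)$. Then
\begin{gather*}
p_0=(m,m),\quad p_8=(v,m),\quad p_9=(u,\,u-v+m),\\
p_5=\Bigl(0,\ \frac{u-v+m}{1-u}\Bigr),\quad
p_7=\Bigl(1,\ m+\frac{(1-m)(u-v)}{u-m}\Bigr).
\end{gather*}
The last line $578$ gives $(1-v)(v-u-um)(u-m)=v(1-m)(u-v)(1-u)$, which rearranges to
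\[
v(v-m)(u-1)^2=u(u-m)(v-1)(v-m-1).
\]
The left side is nonzero, so we may set
\[
t=\frac{u(u-m)}{(u-1)^2}=\frac{v(v-m)}{(v-1)(v-m-1)}\neq0.
\]
Here $F_m=-u$ and $G_m=t(v-1)-v=v/(v-m-1)$ are nonzero.
\end{comp}

\end{document}
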